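\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Supp}{supp}
\DeclareMathOperator{\D}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\numberwithin{equation}{section}

\begin{document}

\title[Almost smooth nonuniqueness by duality]{Almost smooth nonunique solutions of the Sobolev transport equation: a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheskidov and Luo proved that, in every dimension $d\ge2$, a divergence-free field lying in $L^1_tW^{1,p}$ for all $p<\infty$ can transport nonunique densities lying in $L^p_tC^k$ for all $p<\infty$ and all $k$. We give a short proof of their theorem without convex integration. The vector field is an explicit sum of thin shears. The densities come from the Hahn--Banach theorem and one elementary estimate for Lipschitz functions. A single field serves for all profiles to be approximated and for all constant coefficient diffusion operators.
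\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and let $u:[0,T]\times\TT^d\to\RR^d$ be a divergence-free vector field. The subject of this note is the Cauchy problem
\begin{equation}\label{eq:transport}
\begin{cases}
\p_t\rho+u\cdot\nabla\rho=0,\\
\rho|_{t=0}=\rho_0 .
\end{cases}
\end{equation}
A density $\rho\in L^1_{t,x}$ is a weak solution if $\rho u\in L^1_{t,x}$ and
\begin{equation}\label{eq:weak}
\int_0^T\!\!\int_{\TT^d}\rho\,(\p_t\zeta+u\cdot\nabla\zeta)\,dx\,dt=-\int_{\TT^d}\rho_0\,\zeta(0,\cdot)\,dx
\quad\text{for all }\zeta\in C_c^\infty([0,T)\times\TT^d).
\end{equation}
For Sobolev fields, the basic uniqueness theorem concerns densities that are bounded in time.

\begin{theorem}[DiPerna--Lions \cite{DL89}]
Let $p,q\in[1,\infty]$ satisfy $\frac1p+\frac1q\le1$, and let $u\in L^1_tW^{1,p}$ be divergence-free. For each $\rho_0\in L^q(\TT^d)$, problem \eqref{eq:transport} has exactly one weak solution in $L^\infty_tL^q$.
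\end{theorem}

Once boundedness in time is given up, no amount of spatial smoothness of the density restores uniqueness.

\begin{theorem}[Cheskidov--Luo \cite{CL24}]\label{thm:short}
For every $d\ge2$ there is a divergence-free field $u\in\bigcap_{p<\infty}L^1(0,T;W^{1,p}(\TT^d))$ for which \eqref{eq:transport} with $\rho_0=0$ has a nonzero weak solution
\[
\rho\in\bigcap_{p<\infty,\ k\in\NN}L^p(0,T;C^k(\TT^d)).
\]
\end{theorem}

The proof in \cite{CL24} builds $\rho$ and $u$ together by convex integration. Here we write $u$ down in one formula and then find $\rho$ by linear functional analysis.

\subsection{Background and comparison}
The results closest to Theorem~\ref{thm:short} fall into three groups.
\begin{enumerate}
\item \emph{Convex integration, densities in $L^\infty_tL^q$.} The first examples with Sobolev fields are due to Modena and Sz\'ekelyhidi \cite{MS18}. The range $\frac1p+\frac1q>1+\frac1d$ was reached by Modena and Sattig \cite{MS20}, and for positive densities by Bru\`e, Colombo and De Lellis \cite{BCD21}. Sattig and Sz\'ekelyhidi \cite{SS23} gave a Baire category version, which retains the perturbation step of \cite{MS20}.

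\item \emph{Self-similar constructions, densities in $L^\infty_tL^q$.} Bru\`e, Colombo and Kumar \cite{BCK24} obtained nonuniqueness for $\frac1p+\frac{d-1}{dq}>1$. Colombo and Kumar \cite{CK26} treated fields with any non-Osgood modulus of continuity. In the complementary range of exponents, apart from $(p,q)=(d,1)$, uniqueness was recently proved by Colombo and Sorella \cite{CS26} and by Huysmans \cite{H26}. In particular, no construction with densities in $L^\infty_tL^1$ can give Theorem~\ref{thm:short}.

\item \emph{Convex integration, densities unbounded in time.} Cheskidov and Luo used temporal intermittency in \cite{CL21} and pushed it further in \cite{CL24}. See \cite[Section 1.1]{H26} for a later refinement of their scheme by Wu.
\end{enumerate}

The only earlier proof of Theorem~\ref{thm:short} that we know is the one in the third group. There the theorem is deduced from an approximation statement, \cite[Theorem 1.3]{CL24}, in which the vector field depends on the data. We prove that statement with the field chosen first.

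\begin{theorem}\label{thm:main}
Let $d\ge2$ and $T>0$. There is a divergence-free field $u\in\bigcap_{p<\infty}L^1(0,T;W^{1,p}(\TT^d))$ with the following property. Let $\ep>0$ and $N\in\NN$, and let $\widetilde\rho\in C^\infty(\RR\times\TT^d)$ have zero spatial mean at each time and $\Supp_t\widetilde\rho\subset(0,T)$. Then there is a density $\rho$ such that:
\begin{enumerate}
\item $\rho\in L^p(0,T;C^k(\TT^d))$ for all $1\le p<\infty$ and $k\in\NN$;
\item $\rho u\in L^1_{t,x}$, and $\rho$ is a weak solution of \eqref{eq:transport} with $\rho_0=0$;
\item $\|\rho-\widetilde\rho\|_{L^N_tC^N}\le\ep$;
\item $\Supp_t\rho\subset\Supp_t\widetilde\rho$.
\end{enumerate}
\end{theorem}

\begin{remark}\hfill
\begin{enumerate}
\item Theorem~\ref{thm:short} follows by taking $\widetilde\rho\ne0$ and $\ep<\|\widetilde\rho\|_{L^N_tC^N}$.
\item The same field works in the presence of diffusion of any order. It can also be given any modulus of continuity weaker than Lipschitz. See Section~\ref{sec:ext}.
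\item The field is explicit, but the density is not.
\end{enumerate}
\end{remark}

\subsection{Strategy of the proof}
For fixed $u$ the problem is linear. Its solvability is therefore equivalent to an a priori estimate for the dual problem. We measure errors as divergences of $L^1$ fields, so the dual objects are functions $\varphi$ that are Lipschitz in space. The estimate we need says, roughly,
\[
|\p_t\varphi+u\cdot\nabla\varphi|\le|u|\ \text{ and }\ \nabla\varphi\in L^\infty
\qquad\Longrightarrow\qquad |\p_i\varphi|\le1\ \text{ for all }i .
\]
The $n$th term of our field shears a slab of width $\ell_n$ through a distance of order $n\ell_n$. This costs only $n\ell_n^{1/p}$ in $L^1_tW^{1,p}$, yet it turns a slope of $\varphi$ along the slab into a slope $n$ times larger across it. The slabs accumulate everywhere. Hence a Lipschitz function can have no more slope than the source term $|u|$ is able to cancel.

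The gain from duality is that we never construct or estimate a new defect field. It suffices to test one function $\varphi$ against one bump at a time. As a result, the proof uses no fast oscillations, no balancing of exponents, no improved H\"older inequality, no estimates for antidivergence operators, and no oscillation or correction errors. All that remains of the iteration is the summation of a series, with $u$ fixed.

Several ingredients are borrowed. The continuity-defect equation comes from \cite{MS18}. So does the pairing of a concentrated shear with a density of the same profile, which goes back to the Mikado flows of \cite{DS17}. Concentration in time as a way to gain spatial derivatives is the idea of \cite{CL21,CL24}, and Step~1 of Lemma~\ref{lem:dual} is the dual counterpart of their temporal corrector. The passage from an adjoint estimate to solvability, by separation and a geometric series, is the classical argument of \cite[Theorem 4.13]{Ru91}. Sums of rescaled flows were used to destroy the regularity of transported scalars in \cite{ACM19,CEIM22}. We have not seen such an effect turned into nonuniqueness by duality before.

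\subsection*{Organization}
\begin{itemize}
\item Section~\ref{sec:main} reduces Theorem~\ref{thm:main} to Proposition~\ref{prop:main}.
\item Section~\ref{sec:blocks} defines the vector field and the test densities.
\item Section~\ref{sec:dual} proves the dual estimate, and Section~\ref{sec:defect} deduces Proposition~\ref{prop:main} from it.
\item Section~\ref{sec:ext} treats diffusion and general moduli of continuity.
\item Appendix~\ref{sec:tools} records two standard facts.
\end{itemize}

\section{The main proposition and proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Notations}
We write $\TT^d=\RR^d/\ZZ^d$ and $\|f\|_{C^k}=\max_{|\alpha|\le k}\|\p^\alpha f\|_{L^\infty}$. The operators $\nabla$, $\D$ and $\Delta$ act in space, and $\Supp_t$ is the closed support in time. After rescaling time we may take $T=1$.

For an open set $J\subset(0,1)$, let $\XX(J)$ be the space of $\theta\in C_c^\infty(J\times\TT^d)$ with zero spatial mean at each time. Functions on $J\times\TT^d$ are extended by zero. Space-time norms, the integral $\iint$ and distributional identities all refer to $\RR\times\TT^d$. If $g$ is smooth with zero mean, then $\nabla\Delta^{-1}g$ is a smooth field with divergence $g$. Constants in $\lesssim$ never depend on the indices $n,m$ of the shears.

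\subsection{Continuity-defect equation}
As in \cite{MS18}, approximate solutions are pairs $(\rho,R)$ with
\begin{equation}\label{eq:defect}
\p_t\rho+\D(\rho u)=\D R .
\end{equation}
The next proposition says that the defect $R$ can be made small without changing $u$.

\begin{proposition}\label{prop:main}
There is a divergence-free field $u\in\bigcap_{p<\infty}L^1_tW^{1,p}$ with the following property. For every open $J\subset(0,1)$, every $R\in L^1(J\times\TT^d;\RR^d)$, $N\in\NN$ and $\delta>0$, there are $\theta\in\XX(J)$ and $R'\in L^1(J\times\TT^d;\RR^d)$ such that
\[
\p_t\theta+\D(\theta u)=\D(R'-R)
\]
and
\[
\|\theta\|_{L^N_tC^N}\le\delta,\qquad \|\theta u\|_{L^1_{t,x}}\le\sqrt d\,\|R\|_{L^1_{t,x}},\qquad \|R'\|_{L^1_{t,x}}\le\delta .
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}
Let $u$ be the field of Proposition~\ref{prop:main}, and let $J$ be the interior of $\Supp_t\widetilde\rho$. The times at which $\widetilde\rho(t)\ne0$ or $\p_t\widetilde\rho(t)\ne0$ form an open subset of $\Supp_t\widetilde\rho$, so they lie in $J$. Hence
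\[
\rho_1=\widetilde\rho,\qquad R_1=\widetilde\rho u+\nabla\Delta^{-1}\p_t\widetilde\rho\in L^1_{t,x}
\]
vanish for $t\notin J$, and they solve \eqref{eq:defect}.

Given $(\rho_j,R_j)$, apply the proposition to $R_j$ with $N+j$ in place of $N$ and with $\delta=2^{-j}\ep$. Call the output $(\theta_j,R_{j+1})$ and put $\rho_{j+1}=\rho_j+\theta_j$. Then every pair $(\rho_j,R_j)$ solves \eqref{eq:defect}, and
\[
\|\theta_j\|_{L^{N+j}_tC^{N+j}}\le2^{-j}\ep,\qquad
\|R_{j+1}\|_{L^1_{t,x}}\le2^{-j}\ep,\qquad
\sum_{j\ge1}\|\theta_ju\|_{L^1_{t,x}}\le\sqrt d\,\big(\|R_1\|_{L^1_{t,x}}+\ep\big).
\]
Since $|J|\le1$, the first bound shows that $\rho=\widetilde\rho+\sum_j\theta_j$ converges almost everywhere and in every $L^p_tC^k$ with $p<\infty$, and that $\|\rho-\widetilde\rho\|_{L^N_tC^N}\le\ep$. Moreover $\rho$ vanishes for $t\notin J$. This proves (1), (3) and (4).

By the third bound and dominated convergence, $\rho u\in L^1_{t,x}$ and $\rho_ju\to\rho u$ in $L^1_{t,x}$. Letting $j\to\infty$ in \eqref{eq:defect} gives $\p_t\rho+\D(\rho u)=0$ on $\RR\times\TT^d$. As $\rho$ vanishes for $t\le0$, this is \eqref{eq:weak} with $\rho_0=0$. \qed

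\section{Building blocks, the vector field, and test densities}\label{sec:blocks}

\subsection{Parameters and building blocks}
The widths and durations of the shears are
\[
\ell_n=2^{-n^2},\qquad \tau_n=2^{-n^3}\qquad(n\ge1).
\]
We use only that these sequences decrease, lie in $(0,\frac12]$, and satisfy, for all $p,j\in\NN$,
\begin{equation}\label{eq:scales}
\sum_n n\ell_n^{1/p}<\infty,\qquad \tau_n\ell_n^{-j}\to0,\qquad \frac{n\tau_n}{\tau_{n-1}}+\sum_{m>n}m\ell_m=o(\ell_n).
\end{equation}
The last property holds because $\tau_n/\tau_{n-1}\le\ell_n^2$ for $n\ge3$ and $\ell_m\le2^{-m}\ell_n$ for $m>n$.

Fix a sequence $(t_n,y_n,i_n)$ in $(0,1)\times\TT\times\{1,\dots,d\}$ such that every point of this set is the limit of a subsequence. For instance, enumerate the rational points. Fix also $b\in C_c^\infty((0,1)^2)$ with
\[
\int_0^1b(s,z)\,dz=0\ \text{ for all }s,\qquad \int_0^1\!\!\int_0^1b(s,z)^2\,ds\,dz=1 .
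\]
With the convention $x_{d+1}=x_1$, set
\[
b_n(t,x)=b\Big(\frac{t-t_n}{\tau_n},\frac{x_{i_n+1}-y_n}{\ell_n}\Big),
\]
where $x_{i_n+1}-y_n\in\TT$ is represented in $[0,1)$. This is a smooth function on $\RR\times\TT^d$. It is supported in $I_n\times S_n$, where $I_n=[t_n,t_n+\tau_n]$ and $S_n$ is the slab $\{x_{i_n+1}\in[y_n,y_n+\ell_n]\}$. Since $d\ge2$, it does not depend on $x_{i_n}$.

\subsection{The vector field}
Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis, and define
\begin{equation}\label{eq:u}
u=\sum_{n\ge1}u_n,\qquad u_n=\frac{n\ell_n}{\tau_n}\,b_n\,\mathbf e_{i_n}.
\end{equation}
The intervals $I_n$ overlap, but on $I_n$ the other shears are negligible.

\begin{lemma}\label{lem:u}
The field $u$ is divergence-free and lies in $L^1_tW^{1,p}$ for all $p<\infty$. Moreover,
\[
\int_{I_n}\|u(t)-u_n(t)\|_{L^\infty}\,dt=o(\ell_n).
\]
\end{lemma}

\begin{proof}
Each $u_m$ is divergence-free, and by scaling
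\[
\|u_m\|_{L^1_tW^{1,p}}\lesssim m\ell_m^{1/p},\qquad \|u_m\|_{L^\infty_{t,x}}\lesssim\tau_m^{-1},\qquad \|u_m\|_{L^1_tL^\infty}\lesssim m\ell_m .
\]
The first bound is summable by \eqref{eq:scales}. Using the second bound for $m<n$ and the third for $m>n$, we find that the integral is $\lesssim n\tau_n/\tau_{n-1}+\sum_{m>n}m\ell_m=o(\ell_n)$.
\end{proof}

\subsection{Test densities}
Fix a direction $i$ and a function $f\in C^\infty(\TT^d)$ that does not depend on $x_{i+1}$. For the indices $n$ with $i_n=i$, set
\begin{equation}\label{eq:Phi}
\Phi_n=\frac{1}{n\ell_n^2}\,f\,b_n .
\end{equation}
The integral of $\Phi_n$ in the variable $x_{i+1}$ vanishes. In particular $\Phi_n\in\XX(J)$ whenever $I_n\subset J$.

\begin{lemma}\label{lem:Phi}
As $n\to\infty$ with $i_n=i$, the following hold.
\begin{enumerate}
\item[(a)] $\|\Phi_n\|_{L^N_tC^N}\to0$ for every $N\in\NN$.
\item[(b)] $\Phi_nu-\dfrac{b_n^2}{\tau_n\ell_n}f\,\mathbf e_i\to0$ in $L^1_{t,x}$, and $\|\Phi_nu\|_{L^1_{t,x}}\to\|f\|_{L^1}$.
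\item[(c)] $\iint\varphi\,\p_t\Phi_n\to0$ whenever $\varphi,\nabla\varphi\in L^\infty_{t,x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The norm is $\lesssim\tau_n^{1/N}\ell_n^{-N-2}$, which tends to zero by \eqref{eq:scales}.

(b) We have $\Phi_nu_n=\frac{b_n^2}{\tau_n\ell_n}f\,\mathbf e_i$. Its $L^1_{t,x}$ norm equals $\|f\|_{L^1}$, because $\frac{b_n^2}{\tau_n\ell_n}$ is a probability density in $(t,x_{i+1})$ and $f$ depends only on the other variables. By Lemma~\ref{lem:u},
\[
\|\Phi_n(u-u_n)\|_{L^1_{t,x}}\le\|\Phi_n\|_{L^\infty_tL^1}\int_{I_n}\|u-u_n\|_{L^\infty}\,dt\lesssim\frac1{n\ell_n}\,o(\ell_n)\to0 .
\]

(c) Since $\p_t\Phi_n$ has zero integral in $x_{i+1}$, we may subtract from $\varphi$ its value at $x_{i+1}=y_n$. On $S_n$ the difference is at most $\ell_n\|\nabla\varphi\|_{L^\infty_{t,x}}$. Therefore
\[
\Big|\iint\varphi\,\p_t\Phi_n\Big|\lesssim\ell_n\|\p_t\Phi_n\|_{L^1_{t,x}}\lesssim\ell_n\cdot\frac1{n\ell_n^2\tau_n}\cdot\tau_n\ell_n=\frac1n .\qedhere
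\]
\end{proof}

\section{The dual estimate}\label{sec:dual}

In the following lemma, the point is that the conclusion does not involve $M$ or $N$.

\begin{lemma}\label{lem:dual}
Let $J\subset(0,1)$ be open. Let $\varphi$ have zero spatial mean, with $\varphi,\nabla\varphi\in L^\infty(J\times\TT^d)$. Suppose that for some $M>0$ and $N\in\NN$,
\begin{equation}\label{eq:hyp}
\Big|\iint\big(\theta u\cdot\nabla\varphi-\varphi\,\p_t\theta\big)\Big|\le\|\theta u\|_{L^1_{t,x}}+M\|\theta\|_{L^N_tC^N}\qquad\text{for all }\theta\in\XX(J).
\end{equation}
Then $\|\p_i\varphi\|_{L^\infty_{t,x}}\le1$ for $i=1,\dots,d$.
\end{lemma}

\begin{proof}
\emph{Step 1: continuity in time.}
Take $\theta=\chi(t)g(x)$, where $\chi\in C_c^\infty(J)$ and $g$ is $\cos(2\pi q\cdot x)$ or $\sin(2\pi q\cdot x)$ with $q\in\ZZ^d\setminus\{0\}$. Since $u\in L^1_{t,x}$ and $\nabla\varphi$ is bounded, \eqref{eq:hyp} gives
\[
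\Big|\int_J\chi'(t)\int_{\TT^d}\varphi(t,x)g(x)\,dx\,dt\Big|\le C\|\chi\|_{L^\infty},
\]
with $C$ independent of $\chi$. Thus each Fourier coefficient of $\varphi$ has bounded variation on each component of $J$. So it agrees almost everywhere with a function that is continuous outside a countable set.

Discarding countably many null sets, we obtain a set $G\subset J$ of full measure such that all Fourier coefficients, restricted to $G$, are continuous, and the functions $\varphi(t)$, $t\in G$, are uniformly bounded and uniformly Lipschitz. By the Arzel\`a--Ascoli theorem these functions form a precompact subset of $C(\TT^d)$. On such a set, convergence of the Fourier coefficients implies uniform convergence. Hence $t\mapsto\varphi(t)$ is continuous from $G$ to $C(\TT^d)$.

\smallskip
\emph{Step 2: testing along a shear.}
Fix a direction $i$ and a smooth $f$ independent of $x_{i+1}$. By Step~1, the function
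\[
\psi(t,y)=\int_{\{x_{i+1}=y\}}\varphi(t,\cdot)\,\p_if
\]
is continuous on $G\times\TT$. Fix $(t,y)\in G\times\TT$ and pass to a subsequence with $i_n=i$ and $(t_n,y_n)\to(t,y)$. For large $n$ we have $I_n\subset J$, so $\theta=\Phi_n$ is allowed in \eqref{eq:hyp}.

By Lemma~\ref{lem:Phi}(a) and (b), the right-hand side of \eqref{eq:hyp} tends to $\|f\|_{L^1}$. On the left we use Lemma~\ref{lem:Phi}(b) and (c), and then integrate by parts in $x_i$, a variable on which $b_n$ does not depend:
\begin{align*}
\iint\big(\Phi_nu\cdot\nabla\varphi-\varphi\,\p_t\Phi_n\big)
&=\iint\frac{b_n^2}{\tau_n\ell_n}\,f\,\p_i\varphi+o(1)\\
&=-\int_0^1\!\!\int_0^1b(s,z)^2\,\psi(t_n+\tau_ns,\,y_n+\ell_nz)\,ds\,dz+o(1).
\end{align*}
Since $G$ has full measure in $J$, this tends to $-\psi(t,y)$. We conclude that
\[
\Big|\int_{\{x_{i+1}=y\}}\varphi(t,\cdot)\,\p_if\Big|\le\|f\|_{L^1}\qquad\text{for all }t\in G,\ y\in\TT .
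\]
Given any $h\in C^\infty(\TT^d)$, apply this with $f=h|_{x_{i+1}=y}$ and integrate in $y$. The result is $|\int_{\TT^d}\varphi(t)\,\p_ih|\le\|h\|_{L^1}$. Hence $\|\p_i\varphi(t)\|_{L^\infty}\le1$ for every $t\in G$.
\end{proof}

\section{The new defect field: proof of Proposition \ref{prop:main}}\label{sec:defect}

Let $u$ be the field \eqref{eq:u}. If $R=0$, take $\theta=0$ and $R'=0$. Otherwise we may assume by homogeneity that $\|R\|_{L^1_{t,x}}=1/\sqrt d$. Define
\begin{align*}
\mathcal K&=\big\{\theta\in\XX(J):\ \|\theta\|_{L^N_tC^N}\le\delta,\ \|\theta u\|_{L^1_{t,x}}\le1\big\},\\
\mathcal C&=\big\{F\in L^1(J\times\TT^d;\RR^d):\ \D F=\p_t\theta+\D(\theta u)\ \text{for some }\theta\in\mathcal K\big\}.
\end{align*}
Both sets are convex and symmetric, and both contain $0$. It suffices to show that $R$ lies in the closure of $\mathcal C$. Indeed, by symmetry there is then $F\in\mathcal C$ with $\|R+F\|_{L^1_{t,x}}\le\delta$, and we take $R'=R+F$ together with a corresponding $\theta\in\mathcal K$.

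Suppose that $R$ is not in the closure. By Lemma~\ref{lem:HB} there is $\xi\in L^\infty(J\times\TT^d;\RR^d)$ with
\begin{equation}\label{eq:sep}
\Big|\iint\xi\cdot F\Big|\le1<\iint\xi\cdot R\qquad\text{for all }F\in\mathcal C .
\end{equation}
Taking $\theta=0$, we see that $\mathcal C$ contains the linear space of divergence-free fields. So $\xi$ annihilates this space. By Lemma~\ref{lem:grad}, $\xi=\nabla\varphi$ for a bounded function $\varphi$ with zero spatial mean.

For $\theta\in\mathcal K$, the field $F=\theta u+\nabla\Delta^{-1}\p_t\theta$ belongs to $\mathcal C$. Inserting it in \eqref{eq:sep} and integrating by parts in space gives
\[
\Big|\iint\big(\theta u\cdot\nabla\varphi-\varphi\,\p_t\theta\big)\Big|\le1\qquad\text{for all }\theta\in\mathcal K .
\]
Any nonzero $\theta\in\XX(J)$ belongs to $\mathcal K$ after division by $\|\theta u\|_{L^1_{t,x}}+\delta^{-1}\|\theta\|_{L^N_tC^N}$. Hence \eqref{eq:hyp} holds with $M=\delta^{-1}$, and Lemma~\ref{lem:dual} yields $|\xi|\le\sqrt d$ almost everywhere. Then $\iint\xi\cdot R\le1$, which contradicts \eqref{eq:sep}. This proves Proposition~\ref{prop:main}, and with it Theorems~\ref{thm:main} and~\ref{thm:short}. \qed

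\section{Extension to transport-diffusion equations and other moduli}\label{sec:ext}

Let $L$ be a spatial differential operator with real constant coefficients, and consider
\begin{equation}\label{eq:diffusion}
\p_t\rho-L\rho+u\cdot\nabla\rho=0,\qquad \rho|_{t=0}=\rho_0 .
\end{equation}
Weak solutions are defined by adding $L^*\zeta$ to $\p_t\zeta$ in \eqref{eq:weak}. The next result contains \cite[Theorem 6.1]{CL24}.

\begin{theorem}\label{thm:diffusion}
Theorem~\ref{thm:main} holds for \eqref{eq:diffusion}, with the same field $u$ for every $L$.
\end{theorem}

\begin{proof}
Rescaling time only multiplies $L$ by a constant. Replace $\p_t$ by $\p_t-L$ throughout Sections~\ref{sec:main} and~\ref{sec:defect}. This is possible because $L$ preserves zero means and does not enlarge temporal supports. Increasing $N$ strengthens Proposition~\ref{prop:main}, so we may assume that $N$ is at least the order of $L$. The only new term in Section~\ref{sec:defect} is then
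\[
\Big|\iint\varphi\,L\theta\Big|\le C_L\|\varphi\|_{L^\infty_{t,x}}\|\theta\|_{L^N_tC^N}.
\]
Thus \eqref{eq:hyp} holds as written, with $M=\delta^{-1}+C_L\|\varphi\|_{L^\infty_{t,x}}$, and Lemma~\ref{lem:dual} applies unchanged.
\end{proof}

Since the slabs may be taken as thin as we like, the field can be arbitrarily close to Lipschitz. For a modulus of continuity $\omega$, write $[v]_\omega=\sup_{x\ne x'}|v(x)-v(x')|/\omega(|x-x'|)$.

\begin{theorem}
Let $\omega:[0,\infty)\to[0,\infty)$ be concave and increasing, with $\omega(0)=0$ and $\omega(r)/r\to\infty$ as $r\to0$. Then the field in Theorems~\ref{thm:main} and~\ref{thm:diffusion} can be chosen so that $\int_0^T[u(t)]_\omega\,dt<\infty$.
\end{theorem}

\begin{proof}
Start from $\ell_0=\tau_0=1$. Choose $0<\ell_n\le2^{-n}\ell_{n-1}$ so small that $n\ell_n/\omega(\ell_n)\le2^{-n}$, and put $\tau_n=\ell_n^n\tau_{n-1}$. These sequences satisfy \eqref{eq:scales}, so all the proofs above apply. By concavity and monotonicity, $\min\{1,r/\ell_n\}\le\omega(r)/\omega(\ell_n)$. Hence $[b_n(t)]_\omega\lesssim1/\omega(\ell_n)$, and $\int[u_n(t)]_\omega\,dt\lesssim n\ell_n/\omega(\ell_n)\le2^{-n}$.
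\end{proof}

This includes log-Lipschitz and other Osgood moduli. There is no conflict with the uniqueness theorem of Ambrosio and Bernard \cite{AB08}, which concerns solutions whose total variation is bounded in time.

\appendix
\section{Standard tools from functional analysis}\label{sec:tools}

Let $J\subset(0,1)$ be open. The first lemma is the Hahn--Banach separation theorem \cite[Theorem 3.7]{Ru91}, combined with the duality $(L^1)^*=L^\infty$.

\begin{lemma}\label{lem:HB}
Let $\mathcal C\subset L^1(J\times\TT^d;\RR^d)$ be nonempty, convex and symmetric, and let $R\in L^1(J\times\TT^d;\RR^d)$ lie outside its closure. Then there is $\xi\in L^\infty(J\times\TT^d;\RR^d)$ such that $|\iint\xi\cdot F|\le1<\iint\xi\cdot R$ for all $F\in\mathcal C$.
\end{lemma}

\begin{lemma}\label{lem:grad}
Let $\xi\in L^\infty(J\times\TT^d;\RR^d)$ satisfy $\iint\xi\cdot F=0$ for all divergence-free $F\in L^1(J\times\TT^d;\RR^d)$. Then $\xi=\nabla\varphi$ for some $\varphi\in L^\infty(J\times\TT^d)$ with zero spatial mean.
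\end{lemma}

\begin{proof}
Take $F=\chi(t)\,a\cos(2\pi q\cdot x)$ and $F=\chi(t)\,a\sin(2\pi q\cdot x)$, with $\chi\in C_c^\infty(J)$, $q\in\ZZ^d$ and $a\cdot q=0$. It follows that, for almost every $t$, we have $\widehat\xi(t,q)\in\mathbb Cq$ for all $q$, including $q=0$. Hence $\xi=\nabla\varphi$ with $\varphi=\Delta^{-1}\D\xi$. This function has zero mean and bounded gradient, so it is bounded.
\end{proof}

\begin{thebibliography}{CEIM22}

\bibitem[AB08]{AB08} L. Ambrosio and P. Bernard, \emph{Uniqueness of signed measures solving the continuity equation for Osgood vector fields}, Rend. Lincei Mat. Appl. 19 (2008), 237--245.

\bibitem[ACM19]{ACM19} G. Alberti, G. Crippa and A. L. Mazzucato, \emph{Loss of regularity for the continuity equation with non-Lipschitz velocity field}, Ann. PDE 5 (2019); arXiv:1802.02081.

\bibitem[BCD21]{BCD21} E. Bru\`e, M. Colombo and C. De Lellis, \emph{Positive solutions of transport equations and classical nonuniqueness of characteristic curves}, Arch. Ration. Mech. Anal. 240 (2021); arXiv:2003.00539.

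\bibitem[BCK24]{BCK24} E. Bru\`e, M. Colombo and A. Kumar, \emph{Sharp nonuniqueness in the transport equation with Sobolev velocity field}, arXiv:2405.01670.

\bibitem[CEIM22]{CEIM22} G. Crippa, T. Elgindi, G. Iyer and A. L. Mazzucato, \emph{Growth of Sobolev norms and loss of regularity in transport equations}, Philos. Trans. Roy. Soc. A 380 (2022).

\bibitem[CK26]{CK26} R. Colombo and A. Kumar, \emph{Sharpness of the Osgood criterion for the continuity equation with divergence-free vector fields}, arXiv:2601.12096.

\bibitem[CL21]{CL21} A. Cheskidov and X. Luo, \emph{Nonuniqueness of weak solutions for the transport equation at critical space regularity}, Ann. PDE 7 (2021); arXiv:2004.09538.

\bibitem[CL24]{CL24} A. Cheskidov and X. Luo, \emph{Extreme temporal intermittency in the linear Sobolev transport: almost smooth nonunique solutions}, Anal. PDE 17 (2024), no. 6; arXiv:2204.08950. Theorem numbers refer to the arXiv version of April 2022.

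\bibitem[CS26]{CS26} R. Colombo and M. Sorella, \emph{On the optimal uniqueness of signed solutions for the continuity equation with Sobolev velocity fields}, arXiv:2612.02149.

\bibitem[DL89]{DL89} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem[DS17]{DS17} S. Daneri and L. Sz\'ekelyhidi Jr., \emph{Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations}, Arch. Ration. Mech. Anal. 224 (2017), 471--514.

\bibitem[Hu26]{H26} L. Huysmans, \emph{The sharp well-posedness threshold for transport and applications to fluid equations}, arXiv:2612.05928.

\bibitem[MS18]{MS18} S. Modena and L. Sz\'ekelyhidi Jr., \emph{Non-uniqueness for the transport equation with Sobolev vector fields}, Ann. PDE 4 (2018); arXiv:1712.03867.

\bibitem[MS20]{MS20} S. Modena and G. Sattig, \emph{Convex integration solutions to the transport equation with full dimensional concentration}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020), 1075--1108.

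\bibitem[Ru91]{Ru91} W. Rudin, \emph{Functional Analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem[SS23]{SS23} G. Sattig and L. Sz\'ekelyhidi Jr., \emph{The Baire category method for intermittent convex integration}, arXiv:2305.04644.

\end{thebibliography}

\end{document}
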